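\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\TKshort}{\mathrm{TK}^{(\leq 2)}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\PP}{\mathbb P}

\title{Unavoidable Subgraphs of Positively Curved Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which forbidden subgraphs $H$ leave only finitely many graphs of
positive Lin--Lu--Yau curvature above some minimum degree. For median graphs
$H$ the answer is complete: this happens if and only if $H$ does not contain
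the cube $Q_3$, and the exact minimum-degree threshold is then the size of
the smaller color class of $H$. In particular, nonnegative curvature and
large minimum degree force every two-dimensional grid as a subgraph, whereas
there are positively curved graphs of arbitrarily large degree with no $Q_3$.
The same threshold holds for bipartite outerplanar graphs, for
$1$-subdivisions of cliques, and for an infinite family of cubic graphs. We
also obtain polynomial degree bounds when short subdivisions of $K_t$ are
excluded, solving a problem of Lu, and show that excluding a topological
$K_t$ does not give a polynomial order bound.
\end{abstract}

\section{Introduction}

The Bonnet--Myers theorem turns a positive lower bound on Ricci curvature
into compactness. For graphs, the corresponding conclusion is finiteness. A
connected graph is \emph{positively curved} if all its edges have positive
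Lin--Lu--Yau curvature \cite{LLY}, and \emph{nonnegatively curved} if they
all have nonnegative curvature. Only finitely many positively curved graphs
have a given maximum degree. Hypercubes and complete bipartite graphs show
that curvature alone does not bound the degree.

Several exclusions are known to supply the missing bound. Lu and Wang
\cite{LuWang} treated planar graphs of minimum degree at least three. Bai,
Liu, and Song \cite{BLS}, Song \cite{Song}, and Esperet and Semaan \cite{ES}
treated excluded $K_{2,t}$, $K_t$, and $K_{s,t}$ minors, respectively, and Lu
\cite{Lu} treated excluded topological cliques. There are also results for a
single forbidden subgraph: for $C_4$ by Lin and You \cite{LinYou}, and for
even cycles and $1$-subdivisions of cliques by Lu \cite{LuCycles,Lu}. Each of
these theorems comes with a minimum-degree hypothesis.

Lu \cite{Lu} asked which topological restrictions lead to finiteness.
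Esperet and Semaan \cite{ES} asked the same about graph properties in
general, and pointed out that forbidding $K_{2,3}$ as a subgraph is not
enough. We study the question for an arbitrary forbidden subgraph.

Let $H$ be a finite graph with at least one edge. A graph is \emph{$H$-free}
if it has no subgraph isomorphic to $H$. The \emph{threshold} $\theta(H)$ is
the least $s\ge1$ for which there are only finitely many finite, positively
curved, $H$-free graphs of minimum degree at least $s$. If there is no such
$s$, put $\theta(H)=\infty$. For bipartite $H$, let $\tau(H)$ be the least
size of a color class in a proper $2$-coloring of $H$.

\begin{problem}
For which graphs $H$ is $\theta(H)$ finite, and what is its value?
\end{problem}

Our main result solves this problem for median graphs. A connected graph is
\emph{median} if, for every three vertices, exactly one vertex lies on a
shortest path between each two of them. These graphs are the $1$-skeleta of
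CAT(0) cube complexes \cite{Chepoi}. They include trees, hypercubes, and grids
of every dimension.

\begin{theorem}\label{thm:median}
Let $H$ be a finite median graph with at least one edge. Then
\[
 \theta(H)=
 \begin{cases}
  \tau(H)&\text{if $H$ is $Q_3$-free},\\
  \infty&\text{otherwise}.
 \end{cases}
\]
\end{theorem}

The positive half holds for a larger class. Let $T$ be a subgraph of a graph
$L$, and suppose that $T$ is a tree; it need not be induced and may be a
single vertex. To \emph{extend $L$ along $T$}, add a disjoint copy of $T$ and
join each $a\in V(T)$ to its copy $a'$. A \emph{scaffold} is a graph obtained
from one vertex, its \emph{root}, by finitely many such extensions. Its
\emph{height} is the largest distance from the root. We write $\cp$ for the
Cartesian product.

\begin{theorem}\label{thm:threshold}
Let $H$ be a finite graph with at least one edge.
\begin{enumerate}[label=\textup{(\alph*)}]
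 \item If $H$ is a subgraph of a scaffold, then $\theta(H)=\tau(H)$. This
 applies to $Q_3$-free median graphs, Cartesian products of two trees,
 bipartite outerplanar graphs, and $1$-subdivisions of simple graphs.
 \item If $H=C_{4k}\cp K_2$ with $k>300$, then $\theta(H)=\tau(H)=4k$.
 \item If $\theta(H)<\infty$, then $H$ is a $Q_3$-free subgraph of a
 hypercube, and every subgraph of $H$ has average degree at most $4$.
\end{enumerate}
\end{theorem}

Large grids show that the constant $4$ in (c) is best possible. Scaffolds are
$2$-degenerate, so (b) is not covered by (a). It shows that curvature forces
cubic subgraphs of bounded order, although it does not force
$Q_3=C_4\cp K_2$.

Part (a) follows from an embedding theorem that needs only nonnegative
curvature and one vertex of large degree. It also applies to infinite graphs.

\begin{theorem}\label{thm:embed}
Let $F$ be a bipartite graph with parts $A$ and $B$, where $|A|=s\ge1$ and
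all but at most one vertex of $B$ have degree at most $r$, with $r\ge1$. Let
$L$ be a scaffold of height $\ell\ge1$, and let
$h=\max\{|V(F)|,|V(L)|\}$. Suppose that $G$ is locally finite, nonnegatively
curved and $F$-free, and that $\delta(G)\ge s$. Then every vertex $x$ with
\[
 d(x)\ge h^{2(8r)^{\ell+1}}
\]
is the root of a copy of $L$ in $G$.
\end{theorem}

Let $K_t^{(2)}$ denote the $1$-subdivision of $K_t$. Taking $F=K_{s,t}$ and
$L\supseteq K_{s+t}^{(2)}$ recovers the finiteness theorem of \cite{ES}. The
other finiteness statements quoted above follow in the same way. Tur\'an-type
results, such as the bound for grids in \cite{BJST}, do not apply directly,
because a positively curved graph on $n$ vertices may have only $O(n\log n)$
edges.

To prove Theorem~\ref{thm:embed}, we move an embedded tree by one random
step, coupling the steps of adjacent vertices by means of curvature. The
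difficulty is that such couplings contract distances. Distinct vertices may
merge, either at once or after several further moves. We show that each
vertex is in danger of merging with only boundedly many others, so a random
step avoids all the dangerous pairs.

As in \cite{Lu}, let $\TK_t$ be the family of subdivisions of $K_t$, and let
$\TKshort_t$ consist of those in which no edge is subdivided more than once.
For $\TKshort_t$-free and $K_t^{(2)}$-free graphs, Lu obtained the degree
bound $\exp(O(t\log t))$ and asked for a polynomial one. He also left open
whether the order is polynomial in the $\TK_t$-free case. The following
corollary settles both questions.

\begin{corollary}\label{cor:top}
Let $t\ge5$ and let $G$ be positively curved. Suppose that $G$ is
$\TKshort_t$-free with $\delta(G)\ge t-1$, or $K_t^{(2)}$-free with
$\delta(G)\ge t$. Then
\[
 \Delta(G)\le t^C\qquad\text{and}\qquad |V(G)|\le 2^{t^C}
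\]
for an absolute constant $C$. For every $t\ge8$ with $t\equiv2\pmod3$, there
is a positively curved, $\TK_t$-free, $t$-regular graph with
$3\cdot2^{(t-2)/3}$ vertices.
\end{corollary}

Section~2 translates curvature into statements about couplings. Section~3
derives consequences of a bipartite exclusion, including the bound on
dangerous pairs. Scaffolds are embedded in Section~4 and prisms in Section~5.
Section~6 contains the constructions and completes the proofs of
Theorems~\ref{thm:median} and~\ref{thm:threshold}. Section~7 proves
Corollary~\ref{cor:top} and lists what remains open.

\section{Preliminaries}

Graphs are simple and locally finite. Let $m_x$ be the uniform probability
measure on $N(x)$, and put $\Gamma(S)=\bigcup_{v\in S}N(v)$. For
$f:V(G)\to\mathbb R$, set
\[
 \Lambda f(x)=\frac1{d(x)}\sum_{u\in N(x)}\bigl(f(u)-f(x)\bigr).
\]
By a theorem of M\"unch and Wojciechowski \cite{MW}, the Lin--Lu--Yau
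curvature of an edge $xy$ is
\begin{equation}\label{eq:dual}
 \kappa(x,y)=\inf\bigl\{\Lambda f(x)-\Lambda f(y):
 f\text{ is $1$-Lipschitz},\ f(y)-f(x)=1\bigr\}.
\end{equation}
The reader may take this as the definition. We use the discrete
Bonnet--Myers theorem in the following form.

\begin{lemma}[\cite{LLY,LuWang}; see {\cite[Lemma 2.5]{Song}}]\label{lem:BM}
If $G$ is positively curved and $\Delta(G)\le D$, where $D\ge3$, then
$|V(G)|\le D^{2D(D-1)}$.
\end{lemma}

A \emph{coupling} of two probability measures $\mu,\nu$ is a random pair
$(u,v)$ whose coordinates have laws $\mu$ and $\nu$. The next lemma is the
finite case of Strassen's theorem \cite{Strassen}, a form of the max-flow
min-cut theorem.

\begin{lemma}\label{lem:Strassen}
Let $\mu,\nu$ be finitely supported probability measures on $V(G)$, and let
$\eta\ge0$. If $\nu(S)\le\mu(\Gamma(S))+\eta$ for every subset $S$ of the
support of $\nu$, then some coupling $(u,v)$ of $\mu,\nu$ satisfies
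$\PP(uv\notin E(G))\le\eta$.
\end{lemma}

The test function in the next proof is due to Lu and Wang \cite{LuWang}.

\begin{lemma}[Parallel steps]\label{lem:parallel}
Let $xy$ be an edge with $\kappa(x,y)\ge0$, and let $c=|N(x)\cap N(y)|$. Then
\begin{equation}\label{eq:Hall}
 m_y(S)\le m_x(\Gamma(S))+\frac{2c+1}{d(x)}
 \qquad\text{for all }S\subseteq N(y).
\end{equation}
Consequently, $m_x$ and $m_y$ have a coupling $(u,v)$ with
\[
 \PP(uv\notin E(G))\le\frac{2c+1}{\max\{d(x),d(y)\}}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:Hall} is trivial if $S$ is empty or contains $x$.
Otherwise, let $R=N(x)\setminus(\Gamma(S)\cup N(y))$. The sets $R$ and
$S\cup\{y\}$ are disjoint, avoid $x$, and have no edge between them. Hence the
function $f$ equal to $1$ on $S\cup\{y\}$, to $-1$ on $R$, and to $0$
elsewhere is admissible in \eqref{eq:dual}. Thus
\[
 m_y(S)-1=\Lambda f(y)\le\Lambda f(x)\le\frac{c+1-|R|}{d(x)}.
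\]
Since $d(x)-|R|\le|N(x)\cap\Gamma(S)|+c$, we obtain \eqref{eq:Hall}. For the
last assertion, name the endpoints so that $d(x)\ge d(y)$ and apply
Lemma~\ref{lem:Strassen}.
\end{proof}

We will check the curvature of our examples with the following criterion.

\begin{lemma}\label{lem:criterion}
Let $xy$ be an edge, and let $(u,v)$ be a coupling of $m_x,m_y$ in which $u$
and $v$ are always equal or adjacent. Then $\kappa(x,y)\ge2\,\PP(u=y,\ v=x)$.
\end{lemma}

\begin{proof}
For $f$ as in \eqref{eq:dual}, we have
$\Lambda f(x)-\Lambda f(y)=\mathbb E[1+f(u)-f(v)]$. The quantity in brackets
is nonnegative, and it equals $2$ when $(u,v)=(y,x)$.
\end{proof}

For example, the independent coupling shows that complete bipartite graphs
are positively curved. If $H$ is bipartite and $\tau(H)\ge2$, then
$K_{\tau(H)-1,n}$ is $H$-free for every $n$. Hence every bipartite $H$
satisfies
\begin{equation}\label{eq:lower}
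 \theta(H)\ge\tau(H).
\end{equation}

\section{Consequences of a bipartite exclusion}

Throughout this section, $F,A,B,s,r$ are as in Theorem~\ref{thm:embed}, $h$
is an integer with $h\ge|V(F)|$, and $G$ is a nonnegatively curved $F$-free
graph with $\delta(G)\ge s$. The first two lemmas are counting arguments of a
familiar kind; compare \cite{Furedi91,AKS} and the charging step in
\cite{Lu}. The third adapts arguments of Song \cite{Song} and of Esperet and
Semaan \cite{ES}.

\begin{lemma}\label{lem:charge}
For every finite $U\subseteq V(G)$, fewer than $h(|U|+1)^r$ vertices have at
least $s$ neighbors in $U$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices, and suppose $|Y|\ge h(|U|+1)^r$. Call
$Q\subseteq U$ \emph{poor} if $|Q|\le r$ and $Q$ has fewer than $h$ common
neighbors in $Y$. There are at most $(|U|+1)^r$ poor sets, so some $y\in Y$
has no poor set in its neighborhood. Map $A$ injectively into $N(y)\cap U$.
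If $B$ has a vertex of degree greater than $r$, map it to $y$. For each other
$b\in B$, the image of $N_F(b)$ has at least $h$ common neighbors, and we map
$b$ to one that is still unused. This gives a copy of $F$, a contradiction.
\end{proof}

For a finitely supported measure $\nu$ on $V(G)$ of total mass at most one,
and for $0<\gamma\le1$, put
\[
 U(\nu,\gamma)=\{b\in V(G):\nu(N(b))\ge\gamma\}.
\]

\begin{lemma}\label{lem:few}
Let $n=\lceil2h/\gamma\rceil$. If $\nu(a)\le(n+1)^{-(r+1)}$ for every vertex
$a$, then $|U(\nu,\gamma)|<n$.
\end{lemma}

\begin{proof}
Suppose $U\subseteq U(\nu,\gamma)$ has $n$ elements. Then
$\sum_a\nu(a)|N(a)\cap U|\ge\gamma n\ge2h$. The vertices with fewer than $s$
neighbors in $U$ contribute at most $h$ to this sum. The other vertices
therefore have total mass at least $h/n$, so there are at least
$h(n+1)^{r+1}/n$ of them. This contradicts Lemma~\ref{lem:charge}.
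\end{proof}

\begin{lemma}[Few neighbors of small degree]\label{lem:light}
Let $K$ be a positive integer. If $d(x)\ge(4hK+1)^{r+1}$, then fewer than
$h(4hK)^r$ neighbors of $x$ have degree at most $K$.
\end{lemma}

\begin{proof}
Let $U=U(m_x,1/(2K))$. Lemma~\ref{lem:few} gives $|U|<4hK$. Suppose that
$y\in N(x)$ has degree at most $K$, and let $v\in N(y)$. Apply
\eqref{eq:Hall} with $S=\{v\}$. Since $c\le K-1$ and $d(x)\ge4K^2$,
\[
 m_x(N(v))\ge\frac1K-\frac{2K}{d(x)}\ge\frac1{2K}.
\]
Thus $N(y)\subseteq U$. As $d(y)\ge s$, Lemma~\ref{lem:charge} bounds the
number of such $y$.
\end{proof}

We now define the dangerous pairs. Fix an integer $\ell\ge1$ and a number
$0<\eps<1$ with $1/\eps$ an integer. Put
\begin{equation}\label{eq:constants}
 C_0=1,\qquad C_{j+1}=\frac{2hC_j^2}{\eps},\qquad K_0=(C_\ell+1)^{r+1}.
\end{equation}
Since $C_\ell\ge1/\eps$, we have $C_\ell/K_0\le\eps$. Define symmetric
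relations $R_0,\dots,R_\ell$ on $V(G)$ as follows. The relation $R_0$ is
equality. A pair $(x,y)$ lies in $R_{j+1}$ if $x=y$, or if
$d(x),d(y)\ge K_0$ and \emph{some} coupling $(u,v)$ of $m_x,m_y$ satisfies
\[
 \PP\bigl((u,v)\in R_j\bigr)\ge\eps.
\]
By induction, $R_0\subseteq R_1\subseteq\dots\subseteq R_\ell$.

\begin{lemma}[Dangerous pairs]\label{lem:danger}
The relations $R_j$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item For $0\le j\le\ell$, every vertex is $R_j$-related to at most $C_j$
 vertices.
 \item If $xy$ is an edge, $d(x),d(y)\ge K_0$, and $(x,y)\notin R_1$, then
 the coupling in Lemma~\ref{lem:parallel} satisfies
 $\PP(uv\notin E(G))\le3\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim is clear for $j=0$. Assume it for some $j<\ell$, and fix $x$.
If $d(x)<K_0$, then $x$ is $R_{j+1}$-related only to itself. Otherwise, let
$X$ be the set of vertices that are $R_j$-related to a neighbor of $x$. Then
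\[
 K_0\le d(x)\le|X|\le C_jd(x).
\]
Let $(x,y)\in R_{j+1}$, and take a coupling $(u,v)$ as in the definition; if
$y=x$, take $u=v$. Whenever $(u,v)\in R_j$, we have $v\in X\cap N(y)$, so $u$
belongs to a fixed set of at most $C_j|X\cap N(y)|$ vertices. Hence
\[
 \eps\le\frac{C_j|X\cap N(y)|}{d(x)}\le C_j^2\,\frac{|X\cap N(y)|}{|X|}.
\]
Thus $y\in U(\nu,\eps/C_j^2)$, where $\nu$ is uniform on $X$. Since
$|X|\ge(C_{j+1}+1)^{r+1}$, Lemma~\ref{lem:few} shows that there are fewer
than $C_{j+1}$ such $y$.

(b) Let $c=|N(x)\cap N(y)|$ and $d=\max\{d(x),d(y)\}$. Some coupling of
$m_x,m_y$ has $\PP(u=v)=c/d$, so $c/d<\eps$. Therefore
$(2c+1)/d\le2\eps+1/K_0\le3\eps$.
\end{proof}

\section{Forcing scaffolds}

Write $|a|$ for the distance from the root to a vertex $a$ of a scaffold.
After an extension, the map $a'\mapsto a$ contracts the edges $aa'$ and sends
the other new edges to old edges. Thus an extension preserves the distances
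between old vertices, and $|a'|=|a|+1$.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Use \eqref{eq:constants} and the relations $R_j$ with $\eps=1/(6h^2)$, and
put $K_{j+1}=(5hK_j)^{r+1}$. By Lemma~\ref{lem:light}, if $d(y)\ge K_{j+1}$,
then a uniformly random neighbor $v$ of $y$ satisfies
\begin{equation}\label{eq:light}
 \PP\bigl(d(v)<K_j\bigr)\le\frac{h(4hK_j)^r}{K_{j+1}}\le\frac1{K_j}\le\eps.
\end{equation}
We have $h\ge2$ and $C_j=(12h^3)^{2^j-1}$, so $K_0\le h^{14r\cdot2^\ell}$.
Also $K_{j+1}\le K_j^{4r}$. It follows that
$K_\ell\le h^{14r(8r)^\ell}\le d(x)$.

We follow the construction of $L$ and maintain a homomorphism $\phi$ from the
part built so far to $G$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $d(\phi(a))\ge K_{\ell-|a|}$ for every $a$.
 \item $(\phi(a),\phi(b))\notin R_{\ell-\max\{|a|,|b|\}}$ whenever $a\ne b$.
\end{enumerate}
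Every $R_j$ contains equality, so (ii) makes $\phi$ injective. We start by
sending the root to $x$.

Suppose that the next extension is along the tree $T$. Every $a\in V(T)$ has
$|a|\le\ell-1$. By (i), (ii), and Lemma~\ref{lem:danger}(b), for each edge
$ab$ of $T$ there is a coupling of $m_{\phi(a)},m_{\phi(b)}$ whose
coordinates are adjacent with probability at least $1-3\eps$.

Since $T$ is a tree, these couplings can be realized together. Choose $v_a$
uniformly in $N(\phi(a))$ for one vertex $a$ of $T$. Then move outward along
$T$, sampling each new vertex from the coupling on the incoming edge,
conditioned on the vertex already chosen. We obtain random vertices $v_a$,
$a\in V(T)$, and each $v_a$ is uniform on $N(\phi(a))$. In particular,
$(v_a,v_b)$ is a coupling of $m_{\phi(a)},m_{\phi(b)}$ for \emph{all}
$a,b\in V(T)$.

There are four ways in which setting $\phi(a')=v_a$ could fail.
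\begin{enumerate}
 \item For an edge $ab$ of $T$, the vertices $v_a,v_b$ are not adjacent. This
 has probability at most $3\eps$.
 \item For a vertex $a$ of $T$, we have $d(v_a)<K_{\ell-|a|-1}$. By (i) and
 \eqref{eq:light}, this has probability at most $\eps$.
 \item For distinct $a,b\in V(T)$, we have $(v_a,v_b)\in R_{j-1}$, where
 $j=\ell-\max\{|a|,|b|\}$. Since $(\phi(a),\phi(b))\notin R_j$ and both
 vertices have degree at least $K_0$, this has probability less than $\eps$.
 \item For $a\in V(T)$ and an already embedded $b$, we have
 $(v_a,\phi(b))\in R_\ell$. By Lemma~\ref{lem:danger}(a), this has
 probability at most $C_\ell/K_0\le\eps$.
\end{enumerate}
The events of the last two types correspond to distinct pairs of vertices of
$L$. The total probability is therefore at most
$\bigl(4h+\binom h2\bigr)\eps<1$. An outcome avoiding all these events
extends $\phi$ and preserves (i) and (ii). After the last extension, $\phi$
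is the required embedding.
\end{proof}

Let $M_t$ be obtained from $K_t^{(2)}$ by adding one vertex adjacent to all
$t$ branch vertices.

\begin{lemma}\label{lem:examples}
Finite $Q_3$-free median graphs and Cartesian products of two finite trees
are scaffolds. For $t\ge2$, the graph $M_t$ is a scaffold of height two.
Every finite bipartite outerplanar graph is a subgraph of a scaffold.
\end{lemma}

\begin{proof}
Mulder \cite{Mulder} proved that every finite median graph is obtained from
one vertex by peripheral expansions. Each expansion adds a disjoint copy of a
convex subgraph $T$ of the current median graph and joins corresponding
vertices. If the final graph is $Q_3$-free, then $T$ has no $4$-cycle. A
convex subgraph of a median graph is median, and a median graph without
$4$-cycles is a tree. Thus every expansion is an extension along a tree.

Extension along a single vertex adds a leaf, so trees are scaffolds. To build
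$T_1\cp T_2$, start with $T_1$ and make one extension along a copy of $T_1$
for each edge of $T_2$.

To build $M_t$, start with the root and extend $t$ times, each time along the
star formed by the root and all its current neighbors. The copies of the root
are the branch vertices, and the copies of the leaves are the subdividing
vertices.

Finally, we can add edges to a bipartite outerplanar graph until it is
connected and all its inner faces are $4$-cycles, keeping it outerplanar.
Each block can then be built from any one of its edges by attaching
$4$-cycles along edges, and these are extensions along $K_2$. We add the
blocks one at a time, beginning each with a pendant edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Let $H$ be a subgraph of a scaffold $L$. Extensions preserve bipartiteness,
so $H$ is bipartite. Apply Theorem~\ref{thm:embed} with $F=H$ and
$s=r=\tau(H)$. An $H$-free graph contains no copy of $L$. Hence the positively
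curved $H$-free graphs of minimum degree at least $\tau(H)$ have bounded
maximum degree, and Lemma~\ref{lem:BM} bounds their order. Together with
\eqref{eq:lower}, this gives $\theta(H)=\tau(H)$. The listed examples are
covered by Lemma~\ref{lem:examples}.
\end{proof}

\section{Forcing long prisms}

The couplings along a cycle cannot in general be realized together, so the
preceding argument does not give prisms. We instead join many short random
ladders into a closed one. The last step of the proof is a weighted version
of Janzer's method for counting degenerate closed walks \cite{Janzer}.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Fix $k>300$ and let $F=C_{4k}\cp K_2$. Section~3 applies with $s=4k$, $r=3$,
and $h=8k$. Let $G$ be a finite, nonnegatively curved, $F$-free graph with
$\delta(G)\ge4k$, and let $x$ have maximum degree $D$. By
Lemma~\ref{lem:BM} and \eqref{eq:lower}, it suffices to reach a contradiction
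when $D$ is large. Asymptotic notation refers to $D\to\infty$ with $k$ fixed.
We use the relations $R_j$ with $\ell=2$ and $\eps=1/100$.

\medskip\noindent\emph{A random ladder.}
For every two vertices $a,b$, fix a coupling of $m_a,m_b$, using the one from
Lemma~\ref{lem:parallel} when $ab$ is an edge. Choose $y$ uniformly in
$N(x)$, and choose $(y',v)$ from the coupling of $m_x,m_y$. Next choose $w$
uniformly in $N(y)$. Choose $z$ from the coupling of $m_y,m_v$ conditioned on
$w$, and then $w'$ from the coupling of $m_v,m_{y'}$ conditioned on $z$.

The vertices $y,y'$ are independent and uniform on $N(x)$. Given $y$, the
vertex $v$ is uniform on $N(y)$. Given $(y,v,y')$, the vertices $w,z,w'$ are
uniform on $N(y),N(v),N(y')$, respectively. Hence $\sigma=(y,w)$ and
$\sigma'=(y',w')$ have the same law $\pi$, whose support $\Omega$ has at most
$D^2$ elements. Moreover, the law of $(y,v,y')$ given $\sigma$ equals its law
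given $y$, and its law given $\sigma'$ equals its law given $y'$.

Put $\eta=D^{-1/150}$ and $U_0=U(m_x,\eta^5)$. Define
$\nu_{y'}(b)=\PP(v=b\mid y')$ for $b\notin U_0$, and $\nu_{y'}(b)=0$ for
$b\in U_0$. Since $v$ is adjacent to $y$, every $b\notin U_0$ satisfies
$\nu_{y'}(b)\le m_x(N(b))<\eta^5$. Call an outcome \emph{good} if
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $d(y),d(y')\ge D^{1/5}$ and $d(v)\ge D^{1/25}$;
 \item $v,w,w'\notin U_0$ and $z\notin U(m_y,\eta)\cup U(\nu_{y'},\eta)$;
 \item $vy'$, $wz$, $zw'$ are edges, and $y,w,v,z,y',w'$ are distinct.
\end{enumerate}
A good outcome is a ladder with rails $yvy'$ and $wzw'$ and with rungs $yw$,
$vz$, and $y'w'$.

By Lemma~\ref{lem:light}, (i) fails with probability $o(1)$.
Lemma~\ref{lem:few} gives $|U_0|=O(\eta^{-5})$. When (i) holds, it also shows
that the other two sets in (ii) have size $O(1/\eta)$. Thus (ii) fails with
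probability $o(1)$.

For (iii), Lemma~\ref{lem:danger}(a) shows that, with probability $1-o(1)$,
we have $(x,y)\notin R_2$ and $(y,v),(y,y')\notin R_1$. By the definition of
the relations, each of the events $(y',v)\in R_1$ and $w=w'$ then adds at
most $\eps$ to the failure probability. By Lemma~\ref{lem:danger}(b), each of
the three required edges adds at most $3\eps$. The probability that one of
$w,z,w'$ equals one of $y,v,y'$ is $o(1)$. Altogether,
\[
 \PP(\text{good})\ge1-11\eps-o(1)\ge\tfrac12 .
\]

We claim that for every vertex $b$,
\begin{equation}\label{eq:spread}
\begin{aligned}
 \PP(\text{good},\ \xi=b\mid\sigma)&\le\eta
 &&\text{for each }\xi\in\{v,z,y',w'\},\\
 \PP(\text{good},\ \xi=b\mid\sigma')&\le\eta
 &&\text{for each }\xi\in\{v,z,y,w\}.
\end{aligned}
\end{equation}
Given $\sigma$, the vertices $v$ and $y'$ have laws $m_y$ and $m_x$. With
(i), this settles these two cases. It also bounds the probabilities for $z$
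and $w'$ by $m_y(N(b))$ and $m_x(N(b))$, respectively. Given $\sigma'$, the
vertex $y$ has law $m_x$. This settles that case and bounds the probabilities
for $v$ and $w$ by $m_x(N(b))$. The probability for $z$ given $\sigma'$ is at
most $\nu_{y'}(N(b))$. Whenever one of these bounds exceeds $\eta$, condition
(ii) makes the probability in question zero. This proves \eqref{eq:spread}.

\medskip\noindent\emph{Closing the ladder.}
Form a bipartite multigraph on two copies of $\Omega$. Each good outcome $e$
gives an edge from $\sigma$ in the first copy to $\sigma'$ in the second, of
weight
\[
 \mu(e)=\frac{\PP(e)}{\sqrt{\pi(\sigma)\pi(\sigma')}}.
\]
The weight of a walk is the product of its edge weights. Let $M$ be the
weighted adjacency matrix, and let $W_j=\operatorname{tr}M^{2j}$ be the total
weight of the closed walks of length $2j$. Testing $M$ on the vector equal to
$\sqrt\pi$ on both copies shows that it has an eigenvalue at least $1/2$.
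Hence $W_k\ge4^{-k}$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
 W_{k-1}\le(2D^2)^{1/k}W_k^{1-1/k}\le4(2D^2)^{1/k}W_k.
\end{equation}

A closed walk $\sigma_0e_1\sigma_1\cdots e_{2k}\sigma_0$ joins $2k$ ladders
into a homomorphic image of $F$. Since $G$ is $F$-free, two of its $4k$ rungs
share a vertex, and they do not lie in a common ladder. After rotating and
possibly reversing the walk, we may therefore assume the following.
\begin{quote}
$(*)$ One of the four vertices of the ladder $e_1$ outside the rung
$\sigma_1$ occurs in one of the ladders $e_2,\dots,e_{k+1}$.
\end{quote}
Let $Z(\alpha,\rho)$ be the total weight of the walks $e_1\cdots e_{k+1}$
from $\alpha$ to $\rho$ that satisfy $(*)$. There are $4k$ rotations and
reflections, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:closed}
 W_k\le4k\sum_{\alpha,\rho}Z(\alpha,\rho)M^{k-1}(\rho,\alpha)
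 \le4k\Bigl(W_{k-1}\sum_{\alpha,\rho}Z(\alpha,\rho)^2\Bigr)^{1/2}.
\end{equation}

Fix $\rho$ and put $f(\beta)=M^k(\beta,\rho)$. For an edge $e$ traversed from
$e^-$ to $e^+$, let $g(e)\in[0,1]$ be the proportion, by weight, of the walks
of length $k$ from $e^+$ to $\rho$ that satisfy $(*)$ when preceded by $e$.
Put $g(e)=0$ if $f(e^+)=0$. A walk of length $k$ involves at most $4k+2$
vertices of $G$, so \eqref{eq:spread} implies
\[
 \sum_{e:\,e^+=\beta}\frac{\PP(e)}{\pi(\beta)}\,g(e)\le4(4k+2)\eta\le24k\eta.
\]
Since $\sum_{e:\,e^-=\alpha}\PP(e)\le\pi(\alpha)$, another application of
Cauchy--Schwarz gives
\[
 Z(\alpha,\rho)^2=\Bigl(\sum_{e:\,e^-=\alpha}\mu(e)g(e)f(e^+)\Bigr)^2
 \le\sum_{e:\,e^-=\alpha}\frac{\PP(e)}{\pi(e^+)}\,g(e)f(e^+)^2.
\]
Summing over $\alpha$ and then over $\rho$, we obtain
$\sum_{\alpha,\rho}Z(\alpha,\rho)^2\le24k\eta W_k$. Now \eqref{eq:holder} and
\eqref{eq:closed} yield $W_k=O(D^{1/k-1/300})\,W_k$. As $k>300$ and $W_k>0$,
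this is impossible for large $D$.
\end{proof}

\section{Avoiding the cube}

Let $q\ge5$ be a prime. Let $G_q$ be the bipartite graph whose parts are two
copies of $(\mathbb F_q^2\setminus\{0\})/\{\pm1\}$, called \emph{points} and
\emph{lines}. A point $p$ is adjacent to a line $l$ if $p\cdot l=\pm1$. This
is the bipartite form of a $K_{2,3}$-free graph of F\"uredi \cite{Furedi96}.
We show that a congruence condition on $q$ removes all its cubes.

\begin{proposition}\label{prop:cube}
The graph $G_q$ is $q$-regular and positively curved. If $q\equiv2\pmod3$,
then it is $Q_3$-free.
\end{proposition}

\begin{proof}
Each neighbor of $p$ has exactly one representative $l$ with $p\cdot l=1$, so
all degrees equal $q$. Two distinct points with a common neighbor are linearly
independent. Conversely, independent points $p,p'$ have exactly two common
neighbors, given by $(p\cdot l,\,p'\cdot l)=(1,\pm1)$. The same holds for
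lines. Hence $G_q$ is connected, and every path of length two lies in exactly
one $4$-cycle. For each edge $xy$, the edges between $N(x)\setminus\{y\}$ and
$N(y)\setminus\{x\}$ therefore form a perfect matching.
Lemma~\ref{lem:criterion} gives $\kappa(x,y)\ge2/q$.

Suppose that $G_q$ contains $Q_3$. Then there are distinct points
$p_1,\dots,p_4$ and distinct lines $l_1,\dots,l_4$ with $p_i\cdot l_j=\pm1$
for all $i\ne j$. For $g\in\mathrm{GL}_2(\mathbb F_q)$, the map $p\mapsto gp$,
$l\mapsto(g^{\mathsf T})^{-1}l$ is an automorphism. After applying such a map,
and interchanging the indices $3$ and $4$ if necessary, we have
\[
 p_1=(1,0),\quad p_2=(0,1),\quad l_3=(1,-1),\quad l_4=(1,1).
\]
Choosing signs suitably, we may write
\[
 p_3=(a,1-a),\quad p_4=(b,b-1),\quad l_1=(n,1),\quad l_2=(1,m).
\]
Distinctness gives $a,b\notin\{0,1\}$ and $m,n\notin\{1,-1\}$. Thus the four
quantities
\begin{align*}
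 p_3\cdot l_2-1&=(m-1)(1-a), & p_4\cdot l_2-1&=(m+1)(b-1),\\
 p_3\cdot l_1-1&=a(n-1), & p_4\cdot l_1+1&=b(n+1)
\end{align*}
are nonzero. The first three must then equal $-2$, and the last must equal
$2$. Hence
\[
 1+\frac2{a-1}=m=-1-\frac2{b-1},\qquad 1-\frac2a=n=-1+\frac2b.
\]
The first equation gives $ab=1$, and the second gives $a+b=ab$. So
$a^2-a+1=0$. Since $q\ne3$, the element $-a$ has order three in
$\mathbb F_q^*$, which forces $q\equiv1\pmod3$.
\end{proof}

\begin{proposition}\label{prop:random}
If $J$ is a graph with $e(J)>2|V(J)|$, then there are finite, positively
curved, $J$-free graphs of arbitrarily large minimum degree.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $|V(J)|<(1/2-\gamma)e(J)$. Consider the random
bipartite graph with parts of size $n$ and edge probability
$p=n^{-1/2+\gamma}$, and put $d=np$. With probability $1-o(1)$, it is $J$-free
and all its degrees lie between $0.9d$ and $1.1d$.

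A \emph{hole} at an edge $xy$ is a pair of nonempty sets
$R\subseteq N(x)\setminus\{y\}$ and $S\subseteq N(y)\setminus\{x\}$ with no
edge between them and with $m_x(R)+m_y(S)\ge1$. Expose the edges at $x$ and
$y$, and assume that both degrees are in the range above. If
$m_y(S)\le m_x(R)$ and $|S|=i$, then $|R|\ge d/3$ and
$|N(x)\setminus R|\le2i$. The other case is symmetric. The probability of a
hole at $xy$ is therefore at most
\[
 2\sum_{i\ge1}(n+1)^{3i}e^{-ipd/3}=o(n^{-2}),
\]
because $pd=n^{2\gamma}$. Thus we may also assume that there are no holes.

It follows that $m_y(S)<m_x(\Gamma(S))$ for every edge $xy$ and every
nonempty $S\subseteq N(y)\setminus\{x\}$. Remove a small mass $\beta>0$ from
$m_x$ at $y$ and from $m_y$ at $x$. After normalization, the remaining
measures satisfy the hypothesis of Lemma~\ref{lem:Strassen} with $\eta=0$.
Hence $m_x,m_y$ have a coupling supported on edges, with mass at least
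$\beta$ on $(y,x)$. By Lemma~\ref{lem:criterion}, $\kappa(x,y)>0$. Any
component has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(c)]
If $\theta(H)<\infty$, then $H$ is contained in every finite positively
curved graph of sufficiently large minimum degree. Hypercubes are positively
curved by Lemma~\ref{lem:criterion}, applied to translation along the edge.
So $H$ is a subgraph of a hypercube. There are infinitely many primes
$q\equiv2\pmod3$, so $H$ is $Q_3$-free by Proposition~\ref{prop:cube}. The
bound on average degree follows from Proposition~\ref{prop:random}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Apply Theorem~\ref{thm:threshold}(a) if $H$ is $Q_3$-free, and
Theorem~\ref{thm:threshold}(c) otherwise.
\end{proof}

\section{Topological cliques and open questions}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The graph $M_{t-1}$ belongs to $\TKshort_t$. In the first case, apply
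Theorem~\ref{thm:embed} with $F=L=M_{t-1}$. Here $A$ consists of the $t-1$
neighbors of the root, and the root is the exceptional vertex of $B$. In the
second case, take $F=K_t^{(2)}$ and $L=M_t$, with $A$ the set of branch
vertices. In both cases $r=\ell=2$ and $h\le t^2$, so $\Delta(G)$ is bounded
by a fixed power of $t$. Lemma~\ref{lem:BM} gives the order bound.

Now let $t=3d+2$ with $d\ge2$. Replace each vertex of $Q_d$ by a triangle and
each edge by a $K_{3,3}$. The resulting graph is $t$-regular and has
$3\cdot2^d$ vertices. For each edge $xy$ there is a bijection from $N(x)$ to
$N(y)$ that sends $y$ to $x$ and moves each vertex by at most one step. If
$x,y$ lie in one of the triangles, it fixes all their common neighbors.
Otherwise it is induced by a translation of $Q_d$. The graph is therefore
positively curved by Lemma~\ref{lem:criterion}.

Two nonadjacent vertices are separated by the $3d=t-2$ outside neighbors of
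the triangle containing one of them. The branch vertices of a subdivision of
$K_t$ would thus be pairwise adjacent. This is impossible, since the clique
number is $6<t$.
\end{proof}

Table~\ref{tab} collects some values of the threshold.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|}
\hline
Forbidden subgraph $H$ & $\theta(H)$ & Source\\
\hline
$C_{2k}$ & $k$ & \cite{LinYou,LuCycles}\\
$K_t^{(2)}$, $t\ge5$ & $t$ & \cite{Lu}\\
bipartite outerplanar & $\tau(H)$ & Theorem~\ref{thm:threshold}(a)\\
$a\times b$ grid, $ab\ge2$ & $\lfloor ab/2\rfloor$ & Theorem~\ref{thm:median}\\
$a\times b\times c$ grid, $a,b,c\ge2$ & $\infty$ & Theorem~\ref{thm:median}\\
$C_{4k}\cp K_2$, $k>300$ & $4k$ & Theorem~\ref{thm:threshold}(b)\\
\hline
\end{tabular}
\caption{Minimum-degree thresholds for finiteness.}
\label{tab}
\end{table}

Problem~1 remains open for general $H$. By Theorem~\ref{thm:threshold}(b),
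being a subgraph of a scaffold is not necessary for a finite threshold. The
hexagonal prism $C_6\cp K_2$ is a small case that our results do not decide.
We also do not know whether $\theta(H)$ always equals $\tau(H)$ when it is
finite.

\begin{remark}
We have not optimized the exponent in Theorem~\ref{thm:embed}. For
$\TK_t$-free, $K_t$-minor-free, and $C_{2k}$-free graphs, the degree bounds in
\cite{Lu,LuCycles} are much smaller than ours. For the $k\times k$ grid, our
bound is doubly exponential in $k$. It would be interesting to know whether a
polynomial bound holds there.
\end{remark}

\end{document}
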